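\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}

\newcommand\Fol{\textrm{F\o l}}
\newcommand\Ram{\operatorname{Ram}}
\newcommand\supp{\operatorname{supp}}
\newcommand{\symdif}{\mathbin{\triangle}}

\title{Amenable Actions and Ramsey Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moore proved that the non amenability of a group is always witnessed by the
translates of a single subset, and recast this as a Ramsey theorem.
This article carries his criterion over to group actions.
If a group is generated by two amenable subgroups, then each of its non amenable
actions has a subset whose translates are not measured equally by any finitely
additive probability measure.
Moore's result for arbitrary groups follows by induction.
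For all actions of all groups, a single set still suffices if one also measures the
distances between its translates.
In both cases the relevant Ramsey sets are shown to contain F\o lner sets.
\end{abstract}

\maketitle

\section{Introduction}

An action of a group $G$ on a non empty set $X$ is \emph{amenable} if $G$ fixes
an element of $P(X)$, the set of finitely additive probability measures on $X$.
Here $g\mu(E) = \mu(g^{-1}E)$.
If $S \subseteq G$ is finite, a non empty finite $F \subseteq X$ is
\emph{$\epsilon$-F\o lner with respect to $S$} if
\[
\sum_{a \in S} |aF \symdif F| \leq \epsilon |F|.
\]
An action is amenable exactly when such sets exist for all $S$ and all $\epsilon>0$
(see \cite{Bartholdi}).

Moore \cite{Moore} introduced the following notion in the case $X = G$.
Let $A \subseteq G$ and $B \subseteq X$ be finite.
We call $B$ \emph{$\epsilon$-Ramsey with respect to $A$} if to each $E \subseteq B$
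there corresponds a $\nu \in P(B)$ such that, for all $g,g' \in A$,
\[
g\nu \in P(B) \qquad \text{and} \qquad |g\nu(E) - g'\nu(E)| \leq \epsilon.
\]

\begin{thm} \cite[Theorem 1.3]{Moore} \label{moore}
When a group $G$ acts on itself by translation, each of the following is equivalent to the
amenability of $G$:
\begin{enumerate}
\item Given $E \subseteq G$ and a finite $A \subseteq G$, some $\mu \in P(G)$ satisfies
$\mu(gE) = \mu(E)$ for all $g \in A$.
\item Each finite $A \subseteq G$ has a $\frac12$-Ramsey set.
\item Each finite $A \subseteq G$ has a $0$-Ramsey set.
\end{enumerate}
\end{thm}

This was extended to Polish groups by Ka\"ichouh \cite{Kaichouh} and to Hausdorff topological groups by
Schneider and Thom \cite{ST}.
Kennedy, Raum, and Salomon \cite{KRS} sharpened the witness to non amenability:
every non amenable group has a subset which, together with its complement, is strongly completely syndetic.
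These results characterize amenability of the group, rather than of a given action.
Moore's proof treats several sets in succession and multiplies the resulting measures,
and measures on a $G$-set can not be multiplied.

Our first theorem applies to arbitrary actions, with no assumption on orbits or stabilizers.
It covers, in particular, every action of every group with two generators.

\begin{thm} \label{main}
Suppose that $G$ is generated by two amenable subgroups and acts on $X$.
The following are equivalent:
\begin{enumerate}
\item \label{m1} Given $E \subseteq X$ and a finite $A \subseteq G$, some $\mu \in P(X)$ satisfies
$\mu(gE) = \mu(E)$ for all $g \in A$.
\item \label{m2} Each finite $A \subseteq G$ has an $\epsilon$-Ramsey set for each $\epsilon > 0$.
\item \label{m3} Each finite $A \subseteq G$ has a $0$-Ramsey set.
\item \label{m4} The action is amenable.
\end{enumerate}
\end{thm}

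Despite its hypothesis on $G$, this theorem implies criteria (1) and (3) of Theorem \ref{moore}
for \emph{all} groups; see Corollary \ref{recover}.

The hypothesis on $G$ can be dropped if we ask more of the measure, while still
considering only one set.
Any $\mu \in P(X)$ defines a pseudometric $\mu(E \symdif E')$ on the subsets of $X$, and we will
ask that $G$ act isometrically on the translates of $E$.
For the finite form of this condition, write
\[
\partial_h E = E \symdif h^{-1}E.
\]
Call $B$ \emph{metrically $\epsilon$-Ramsey with respect to $A$} if to each $E \subseteq B$
there corresponds a $\nu \in P(B)$ such that, for all $g,g',h \in A$,
\[
g\nu,\, hg\nu \in P(B) \qquad \text{and} \qquad
|g\nu(\partial_h E) - g'\nu(\partial_h E)| \leq \epsilon.
\]

\begin{thm} \label{metric}
Suppose that $G$ is any group acting on $X$.
The following are equivalent:
\begin{enumerate}
\item \label{d1} Given $E \subseteq X$ and a finite $A \subseteq G$, some $\mu \in P(X)$ satisfies
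$\mu(gE \symdif ghE) = \mu(E \symdif hE)$ for all $g,h \in A$.
\item \label{d2} Each finite $A \subseteq G$ has a metrically $\epsilon$-Ramsey set for each $\epsilon > 0$.
\item \label{d3} Each finite $A \subseteq G$ has a metrically $0$-Ramsey set.
\item \label{d4} The action is amenable.
\end{enumerate}
\end{thm}

In \cite{Moore}, a F\o lner set is extracted from a chain of sets, each Ramsey with respect to its predecessor.
Our proofs find one inside a \emph{single} Ramsey set.
This gives the following result, which strengthens Theorem \ref{moore} quantitatively even when $X = G$.
Let $W_m$ denote the set of products of at most $m$ elements of $S \cup S^{-1}$.

\begin{thm} \label{quant}
Let $G$ act on $X$, let $S \subseteq G$ have $s \geq 1$ elements, and let $0 < \epsilon \leq 1$.
A finite $B \subseteq X$ contains an $\epsilon$-F\o lner set with respect to $S$ in either of the following cases:
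\begin{enumerate}
\item \label{q1}
$s = 2$ and $B$ is $\frac{\epsilon}{16}$-Ramsey with respect to $W_m$, where
$m \geq C\epsilon^{-2}\log(2/\epsilon)$ and $C$ is an absolute constant.
\item \label{q2}
$B$ is metrically $\delta$-Ramsey with respect to $W_m$, where
\[
\delta = \Big(\frac{\epsilon^2}{128\, s^2 \log 4s}\Big)^2 \qquad \text{and} \qquad m \geq \delta^{-2}.
\]
\end{enumerate}
\end{thm}

Conversely, if $F$ is $\epsilon$-F\o lner, then the uniform measure on $F$ shows that $W_mF$ is $m\epsilon$-Ramsey
and $W_{2m}F$ is metrically $m\epsilon$-Ramsey with respect to $W_m$.
Thus in both cases Ramsey sets and F\o lner sets can be exchanged for each other at a polynomial cost in the parameters,
uniformly over all groups and actions.

In Section \ref{functions:sec} we also improve Towsner's bound on the F\o lner function of a finitely
generated group, and in Section \ref{families:sec} we address the problem with which \cite{Moore} ends.
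We do not know whether the hypothesis on $G$ in Theorem \ref{main} is needed,
nor whether $\epsilon = \frac12$ suffices for actions as it does for groups.

Points will be identified with point masses and finitely supported measures with their densities.
If $\alpha$ is a finitely supported measure on $G$ and $w$ is a function on $X$, then
\[
(\alpha w)(x) = \sum_g \alpha(g)\, w(g^{-1}x).
\]
For a function $f$ and a finitely supported measure $\nu$ we write $f(\nu) = \sum_x \nu(x) f(x)$.
Thus $f(\alpha x) = \sum_g \alpha(g) f(gx)$ for $x \in X$.
The identity of $G$ is $e_G$ and logarithms are natural.

\section{A Ramsey theoretic criterion for actions} \label{linear:sec}

This section contains the proofs of Theorem \ref{main} and Theorem \ref{quant}(\ref{q1}).
We begin with three propositions which will also be used later.
The first combines the compactness argument of \cite[\S 2]{Moore} with the ``pictures'' of \cite[\S 5]{Moore}.

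\begin{prop} \label{compact}
For any action of any group, condition (1) implies condition (3), both in Theorem \ref{main}
and in Theorem \ref{metric}.
\end{prop}

\begin{proof}
Fix a finite $A \subseteq G$ and put $A' = \{e_G\} \cup A \cup AA$.
Let $E \subseteq X$.
Condition (1), applied to $A^{-1}$, gives a $\mu$ such that $g\mu(E)$ does not depend on $g \in A$.
In the metric case, it gives a $\mu$ such that for each $h \in A$,
$g\mu(\partial_hE)$ does not depend on $g \in A$.
These numbers are determined by the distribution under $\mu$ of the picture
\[
x \mapsto \{g \in A' : gx \in E\}.
\]
There are only finitely many pictures, so some finitely supported $\nu_E \in P(X)$ gives the same distribution.

The measure $\nu_E$ serves equally well for every set which agrees with $E$ on the finite set $A' \supp \nu_E$.
Such sets form an open neighborhood of $E$ in the compact space $2^X$.
Choose $E_i$ $(i<k)$ whose neighborhoods cover $2^X$.
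Then $B = \bigcup_{i<k} A' \supp \nu_{E_i}$ is as required.
\end{proof}

When $S$ and a finite $B \subseteq X$ have been fixed, we write
\[
I_m = \{x \in X : W_m x \subseteq B\}.
\]
A probability measure $\nu$ satisfies $g\nu \in P(B)$ for all $g \in W_m$ if and only if $\nu \in P(I_m)$.

\begin{prop} \label{minimax}
If $\alpha,\beta \in P(W_n)$ and $I_n$ is non empty, then
\[
\min_{\nu \in P(I_n)} \tfrac12 \|\alpha\nu - \beta\nu\|_1 =
\max_{f : B \to [0,1]} \ \min_{x \in I_n} \big( f(\alpha x) - f(\beta x) \big).
\]
\end{prop}

\begin{proof}
Since $\alpha\nu$ and $\beta\nu$ are in $P(B)$, half of their $\ell^1$-distance is the maximum
of $f(\alpha\nu) - f(\beta\nu)$ over all $f:B \to [0,1]$.
This expression is bilinear in $(f,\nu)$, so the minimax theorem applies.
\end{proof}

We will make repeated use of Namioka's observation \cite{Namioka}:
if $w \geq 0$ is a non zero finitely supported function with
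\[
\sum_{a \in S}\|aw - w\|_1 \leq \epsilon \|w\|_1,
\]
then one of the sets $\{w > c\}$, $c > 0$, is $\epsilon$-F\o lner.
Indeed, both sides are integrals over $c$ of the corresponding quantities for these sets.
For $s = |S|$, define
\[
\lambda = \frac12 e_G + \frac{1}{4s}\sum_{a \in S}(a + a^{-1}) \in P(W_1),
\qquad \kappa = \frac{\epsilon^2}{64 s^2}.
\]
The next proposition is a standard form of Cheeger's inequality.

\begin{prop} \label{cheeger}
If $B$ contains no $\epsilon$-F\o lner set with respect to $S$, then
$\|\lambda w\|_2 \leq e^{-2\kappa}\|w\|_2$ for every real function $w$ supported in $B$.
\end{prop}

\begin{proof}
By Namioka's observation and the Cauchy--Schwarz inequality,
\[
\epsilon \|w\|_2^2 \leq \sum_{a \in S}\|a(w^2) - w^2\|_1
\leq 2\|w\|_2 \Big(s\sum_{a \in S}\|aw - w\|_2^2\Big)^{1/2}.
\]
Hence
\[
\|w\|_2^2 - \langle \lambda w,w\rangle = \frac{1}{4s}\sum_{a \in S}\|aw - w\|_2^2 \geq 4\kappa\|w\|_2^2.
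\]
As $\lambda$ is a positive self adjoint contraction of $\ell^2(X)$, we obtain
$\|\lambda w\|_2^2 \leq \langle \lambda w,w\rangle \leq (1-4\kappa)\|w\|_2^2$.
\end{proof}

We now come to the main step.
Averaging over one amenable subgroup and averaging over the other must give different results,
since otherwise we would have a F\o lner set.
A single function detects this difference.
Non amenability is then used a second time, to round the function to a set.

\begin{thm} \label{local}
Let $S = S_0 \cup S_1$, where each $S_i$ is a non empty finite subset of $G$ generating an amenable subgroup.
Let $0 < \epsilon \leq 1$ and $\delta = \epsilon/(16|S_1|)$.
There is an $m$ such that, in every action of $G$, each set which is $\delta$-Ramsey with respect to $W_m$
contains an $\epsilon$-F\o lner set with respect to $S$.
\end{thm}

\begin{proof}
Choose $n$ and $\alpha,\beta \in P(W_n)$ such that
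\[
\sum_{a \in S_0}\|a\alpha - \alpha\|_1 \leq \frac{\epsilon}{4}, \qquad
\sum_{a \in S_1}\|a\beta - \beta\|_1 \leq \frac{\epsilon}{4}.
\]
Choose $t$ so large that
\begin{equation} \label{t_choice}
\tfrac12 \delta^2 e^{4\kappa t} \geq 1 + 2(n+t)\log(2s+1),
\end{equation}
and put $m = n+t$.
Suppose that a finite $B \subseteq X$ contains no $\epsilon$-F\o lner set.
We will show that $B$ is not $\delta$-Ramsey with respect to $W_m$.
This is clear if $I_m$ is empty, so assume that it is not.

If $\nu \in P(I_n)$, then $\alpha\nu \in P(B)$ and therefore
\begin{align*}
\epsilon &< \sum_{a \in S}\|a\alpha\nu - \alpha\nu\|_1 \\
&\leq \frac{\epsilon}{4} + \sum_{a \in S_1}\big(\|a\beta\nu - \beta\nu\|_1 + 2\|\alpha\nu - \beta\nu\|_1\big) \\
&\leq \frac{\epsilon}{2} + 2|S_1|\,\|\alpha\nu - \beta\nu\|_1.
\end{align*}
Thus $\|\alpha\nu - \beta\nu\|_1 \geq 4\delta$.
By Proposition \ref{minimax} there is an $f:B \to [0,1]$ such that
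$f(\alpha x) - f(\beta x) \geq 2\delta$ for every $x \in I_n$.

For $x \in I_m$, let $c_x$ be the signed measure $(\alpha - \beta)\lambda^t x$.
It is supported in $W_mx \subseteq B$.
Since $\lambda^t x \in P(I_n)$, we have $f(c_x) \geq 2\delta$.
Since $\lambda^jx$ is supported in $B$ for $j \leq t$, Proposition \ref{cheeger} gives
\[
\|c_x\|_2 \leq 2\|\lambda^t x\|_2 \leq 2e^{-2\kappa t}.
\]
Form a random $E \subseteq B$ by including each $y$ independently with probability $f(y)$.
Then $c_x(E)$ has mean $f(c_x)$ and is a sum of independent variables ranging over intervals of lengths $|c_x(y)|$.
By Hoeffding's inequality \cite{Hoeffding}, the event $c_x(E) \leq \delta$ has probability at most
\[
\exp\big(-2\delta^2/\|c_x\|_2^2\big) \leq \exp\big(-\tfrac12\delta^2e^{4\kappa t}\big).
\]
This event depends only on $E \cap W_mx$.
It is therefore independent of the family of corresponding events for the points outside $W_{2m}x$,
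a set which contains $x$ and has at most $(2s+1)^{2m}$ elements.

The Lov\'asz Local Lemma \cite[Corollary 5.1.2]{AS} states that finitely many events can be simultaneously avoided
if each has probability at most $p$, each is independent of all but at most $d$ of the others,
and $ep(d+1) \leq 1$.
By (\ref{t_choice}) it applies, and so there is an $E \subseteq B$ with $c_x(E) > \delta$ for every $x \in I_m$.
For each $\nu \in P(I_m)$ we then have
\[
\alpha\lambda^t\nu(E) - \beta\lambda^t\nu(E) > \delta.
\]
Both terms are convex combinations of the numbers $g\nu(E)$ $(g \in W_m)$.
Two of these numbers must therefore differ by more than $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implications (\ref{m4}$\Rightarrow$\ref{m1}) and (\ref{m3}$\Rightarrow$\ref{m2}) are trivial, and
(\ref{m1}$\Rightarrow$\ref{m3}) is Proposition \ref{compact}.
Assume (\ref{m2}) and let $H_0$ and $H_1$ be amenable subgroups generating $G$.
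By Theorem \ref{local}, there are $\epsilon$-F\o lner sets for all $\epsilon > 0$ and all finite $S \subseteq H_0 \cup H_1$.
A weak* cluster point of the net of their uniform measures is fixed by $H_0 \cup H_1$ and hence by $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quant}(\ref{q1})]
Let $S = \{a,b\}$.
In the proof of Theorem \ref{local} take $S_0 = \{a\}$, $S_1 = \{b\}$, $n = \lceil 8/\epsilon \rceil$, and
\[
\alpha = \frac1n\sum_{i<n}a^i, \qquad \beta = \frac1n\sum_{i<n}b^i.
\]
Here $\delta = \epsilon/16$ and $4\kappa = \epsilon^2/64$.
Put $y = 2/\epsilon \geq 2$ and $t = \lceil C_0\epsilon^{-2}\log y\rceil$.
The left side of (\ref{t_choice}) is at least $y^{C_0/64-2}/128$, while the right side is at most
$4(C_0+2)y^3$.
Thus (\ref{t_choice}) holds if $C_0$ is a large enough absolute constant, and
$n+t = O(\epsilon^{-2}\log(2/\epsilon))$.
\end{proof}

The case $X = G$ of the following corollary is the implication from (1) to amenability in Theorem \ref{moore}.
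The same proof applies with condition (\ref{m2}) or (\ref{m3}) in place of (\ref{m1}).

\begin{cor} \label{recover}
If an arbitrary group $G$ acts freely on $X$ and condition (\ref{m1}) of Theorem \ref{main} holds, then $G$ is amenable.
\end{cor}

\begin{proof}
The condition passes to the action of any subgroup.
If $H \leq G$ is amenable and $g \in G$, then by Theorem \ref{main} the group $H' = \langle H,g\rangle$
fixes an element of $P(X)$.
Freeness gives an $H'$-equivariant map from $X$ to $H'$, so $H'$ is amenable.
By induction every finitely generated subgroup of $G$ is amenable, and hence so is $G$.
\end{proof}

\section{Distances between the translates of a set} \label{metric:sec}

We turn now to Theorem \ref{metric}.
The set witnessing non amenability will be explicit: it consists of alternate bands between level sets
of a superharmonic function.
The random walk crosses these bands in one direction at a positive rate.
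As a result, one walk of length $2t$ changes color more often than two independent walks of length $t$
from a common point end in different colors.
If distances between translates were invariant, the two probabilities would be equal.
The connection between non amenability and superharmonic functions is classical (see \cite{Woess}),
and playing reversibility against linear drift is familiar from the theory of Markov type \cite{Ball}.

\begin{proof}[Proof of Theorem \ref{quant}(\ref{q2})]
Let $\lambda$ and $\kappa$ be as in Section \ref{linear:sec} and set
\[
K = \log 4s, \quad r = \frac{\kappa}{2K}, \quad N = \Big\lceil \frac{8}{r^2} \Big\rceil, \quad
t = \Big\lceil \frac{1}{\kappa}\log\frac{16}{r^2} \Big\rceil, \quad \pi = \lambda^t.
\]
Then $\delta = r^2$ and $r < 1/177$.
Since $N+1 \leq 9/r^2$ and $t \leq \log(4/r)/r$, we have
\[
(N+1)t \leq 9r^{-3}\log(4/r) \leq r^{-4} \leq m.
\]
Suppose for contradiction that $B$ is metrically $\delta$-Ramsey with respect to $W_m$ but
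contains no $\epsilon$-F\o lner set.

We first construct the set $E$.
Let $Tw$ be the product of $\lambda w$ with the characteristic function $\chi_B$.
By Proposition \ref{cheeger}, the series
\[
\varphi = \sum_{j=0}^\infty e^{\kappa j}\,T^j\chi_B
\]
converges.
Its sum is at least $1$ on $B$, vanishes off $B$, and satisfies $T\varphi = e^{-\kappa}(\varphi - \chi_B)$.
As $\lambda$ is symmetric, it follows that $\varphi(\lambda x) \leq e^{-\kappa}\varphi(x)$ for $x \in B$.
By induction,
\begin{equation} \label{super}
\varphi(\lambda^jx) \leq e^{-\kappa j}\varphi(x) \qquad (x \in I_j).
\end{equation}
Define $u = -\log\varphi$ on $B$.
By (\ref{super}) and Jensen's inequality,
\begin{equation} \label{drift}
u(\lambda^jx) \geq u(x) + \kappa j \qquad (x \in I_j).
\end{equation}
If $a \in S \cup S^{-1}$ and $x \in B$, then $\varphi(ax) \leq 4s\,\varphi(\lambda x) \leq 4s\,\varphi(x)$.
Hence $|u(ax) - u(x)| \leq K$ whenever $x$ and $ax$ are both in $B$.
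Now define
\[
v(x) = \Big\lfloor \frac{u(x)}{2Kt} \Big\rfloor, \qquad E = \{x \in B : v(x) \text{ is odd}\}.
\]
If $x$ and $y$ are joined within $B$ by a path of at most $2t$ steps from $S \cup S^{-1}$, then
$|v(x) - v(y)| \leq 1$ and therefore
\begin{equation} \label{parity}
|\chi_E(x) - \chi_E(y)| = |v(x) - v(y)| = (v(x) - v(y))^2.
\end{equation}

Next we compare the two probabilities mentioned above.
For $x \in I_t$ let $q(x) = v(\pi x) - v(x)$, noting that $|q(x)| \leq 1$.
For $x \in I_{2t}$ let
\begin{align*}
D(x) &= \sum_{g,g'}\pi(g)\pi(g')\,|\chi_E(x) - \chi_E(g'g^{-1}x)|, \\
D'(x) &= \sum_{g,g'}\pi(g)\pi(g')\,|\chi_E(gx) - \chi_E(g'x)|.
\end{align*}
Because $\pi$ is symmetric, $g'g^{-1}$ has distribution $\pi^2$.
Thus by (\ref{parity}),
\[
D(x) \geq v(\pi^2x) - v(x) = q(x) + q(\pi x).
\]
To estimate $D'(x)$, put $V_g = v(gx) - v(x) \in \{-1,0,1\}$ for $g \in W_t$.
If $V_g = -1$, then $\varphi(gx) > \varphi(x)$.
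By (\ref{super}) and Markov's inequality, the set of such $g$ has $\pi$-measure at most $e^{-\kappa t} \leq r^2/16$.
For these $g$ we have $V_g^2 = V_g + 2$, and for all others $V_g^2 = V_g$.
Using (\ref{parity}) again,
\[
D'(x) = 2\sum_g \pi(g)V_g^2 - 2q(x)^2 \leq 2q(x) + \frac{r^2}{4} - 2q(x)^2.
\]
Consequently
\begin{equation} \label{gap}
D(x) - D'(x) \geq q(\pi x) - q(x) + 2q(x)^2 - \frac{r^2}{4} \qquad (x \in I_{2t}).
\end{equation}

Let $\nu$ be the measure which our hypothesis on $B$ provides for $E$.
In particular $\nu \in P(I_m)$.
Since $(N+1)t \leq m$, the measure
\[
\bar\nu = \frac1N\sum_{j<N}\pi^j\nu
\]
is in $P(I_{2t})$, and $\pi^N\nu$ is in $P(I_t)$.
By telescoping,
\[
q(\pi\bar\nu) - q(\bar\nu) = \frac{q(\pi^N\nu) - q(\nu)}{N} \geq -\frac2N \geq -\frac{r^2}{4}.
\]
By telescoping and (\ref{drift}),
\[
q(\bar\nu) = \frac{v(\pi^N\nu) - v(\nu)}{N} \geq \frac1N\Big(\frac{\kappa Nt}{2Kt} - 1\Big) = r - \frac1N \geq \frac{7r}{8}.
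\]
The mean of $q^2$ is at least the square of the mean of $q$, so integrating (\ref{gap}) gives
\[
D(\bar\nu) - D'(\bar\nu) \geq 2\Big(\frac{7r}{8}\Big)^2 - \frac{r^2}{2} = \frac{33}{32}r^2 > \delta.
\]

On the other hand, the definitions of $D$ and $D'$ give
\[
D(\bar\nu) - D'(\bar\nu) = \sum_{g,g'}\pi(g)\pi(g')
\big(\bar\nu(\partial_{g'g^{-1}}E) - g\bar\nu(\partial_{g'g^{-1}}E)\big).
\]
For $g,g' \in W_t$, the element $g'g^{-1}$ is in $W_m$, and both $\bar\nu$ and $g\bar\nu$ are
convex combinations of translates of $\nu$ by elements of $W_m$.
By the choice of $\nu$, each difference in this sum is at most $\delta$.
This is the desired contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{metric}]
Again (\ref{d4}$\Rightarrow$\ref{d1}) and (\ref{d3}$\Rightarrow$\ref{d2}) are trivial, and
(\ref{d1}$\Rightarrow$\ref{d3}) is Proposition \ref{compact}.
If (\ref{d2}) holds, then Theorem \ref{quant}(\ref{q2}) provides $\epsilon$-F\o lner sets for all finite $S$
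and all $\epsilon > 0$, and (\ref{d4}) follows.
\end{proof}

\section{Bounds on the F\o lner function} \label{functions:sec}

Fix a finite generating set $S$ for $G$ and an amenable action of $G$.
Let $\Fol(k)$ be the least cardinality of a $1/k$-F\o lner set with respect to $S$, and let
$\Ram(k)$ be the least cardinality of a $1/k$-Ramsey set with respect to $W_k$.
Theorem \ref{quant}(\ref{q1}) and the comment following that theorem give an estimate which
involves no iteration.

\begin{cor}
There is an absolute integer constant $C$ such that if $|S| = 2$, then for all $k \geq 1$
\[
\Fol(k) \leq \Ram(Ck^3) \qquad \text{and} \qquad \Ram(k) \leq 5^k\,\Fol(k^2).
\]
\end{cor}

Now let $X = G$ and let $s = |S|$ be arbitrary.
As in \cite{Moore}, let $R(m)$ be the least $n$ such that $W_n$ is $\frac12$-Ramsey with respect to $W_m$, and
let $R^p$ be the $p$-fold iterate of $R$.
Towsner proved (see \cite[\S 3]{Moore}) that
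\[
\Fol(k) \leq (2s+1)^{R^{ps}(1)} \qquad \text{if } (3/4)^p < 1/(2ks).
\]
This uses on the order of $s\log(ks)$ iterations.
Joining two subgroups at a time, as in Theorem \ref{local}, reduces this to the order of $\log s \cdot \log(ks)$.

\begin{thm}
If $G$ is amenable, $l = 1 + \lceil \log_2 s \rceil$, and $(3/4)^p < 1/(4kls)$, then
\[
\Fol(k) \leq (2s+1)^{R^{pl}(1)}.
\]
\end{thm}

\begin{proof}
Put $\eta = 1/(4kls)$ and $n_j = R^{pj}(1)$.
We use the following fact from \cite[\S\S 2--3]{Moore}, valid because $(3/4)^p < \eta$:
if $B = W_{R^p(n)}$ and $f:B \to [0,1]$, then some $\nu \in P(I_n)$ satisfies
$|f(g\nu) - f(g'\nu)| < \eta$ for all $g,g' \in W_n$.
By Proposition \ref{minimax}, it follows that for any $\alpha,\beta \in P(W_{n_j})$ there is a finitely supported
$\nu \in P(G)$ with
\begin{equation} \label{join}
\alpha\nu \in P(W_{n_{j+1}}) \qquad \text{and} \qquad \|\alpha\nu - \beta\nu\|_1 \leq 2\eta.
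\end{equation}

We claim that if $j \geq 1$ and $S' \subseteq S$ has at most $2^{j-1}$ elements, then some $\gamma \in P(W_{n_j})$
satisfies $\|a\gamma - \gamma\|_1 \leq 4j\eta$ for all $a \in S'$.
For $j = 1$ and $S' = \{a\}$, apply (\ref{join}) to $\alpha = e_G$ and $\beta = a$.
To pass from $j$ to $j+1$, write $S' = S_0 \cup S_1$ with $|S_i| \leq 2^{j-1}$.
Let $\alpha$ and $\beta$ witness the claim for $S_0$ and $S_1$, and let $\gamma = \alpha\nu$ with $\nu$ as in (\ref{join}).
If $a \in S_0$, then $\|a\gamma - \gamma\|_1 \leq 4j\eta$.
If $a \in S_1$, then
\[
\|a\gamma - \gamma\|_1 \leq \|a\beta\nu - \beta\nu\|_1 + 2\|\alpha\nu - \beta\nu\|_1 \leq 4(j+1)\eta.
\]
This proves the claim.

Taking $j = l$ and $S' = S$ gives a $\gamma \in P(W_{n_l})$ with $\sum_{a \in S}\|a\gamma - \gamma\|_1 \leq 1/k$.
Hence $W_{n_l}$, which has at most $(2s+1)^{n_l}$ elements, contains a $1/k$-F\o lner set.
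\end{proof}

\section{Finite lists of unbalanced families} \label{families:sec}

Recall from \cite{Moore} that a family of subsets of a finite set $A$ is \emph{unbalanced} if no convex combination
of the characteristic functions of its members is constant.
When $A \subseteq G$, the family is \emph{realized} in $G$ if for some $E \subseteq G$ it is the family of all pictures
$\{a \in A : ax \in E\}$, $x \in G$.
Moore asked whether there is a finite list of unbalanced families such that every non amenable group realizes
an isomorphic copy of one of them.

As posed, the question has a negative answer, for the reason that Ozawa and Sapir gave for the unboundedness of Tarski numbers.
For each $d$ there is a non amenable group in which all $d$-generated subgroups are finite;
this follows from work of Ershov and Jaikin-Zapirain (see \cite[\S 1]{EGS}).
In such a group, if $|A| \leq d$, averaging over $x \in \langle A \rangle$ shows that every family realized on $A$ is balanced.
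Our results give a positive answer for two generators, once the isoperimetric constant is bounded below.

\begin{cor}
For each $0 < \epsilon \leq 1$ there is a finite list of unbalanced families with the following property.
If a group has no $\epsilon$-F\o lner set with respect to some two element subset, then it realizes an isomorphic copy of
a member of the list.
\end{cor}

\begin{proof}
Let $m = \lceil C\epsilon^{-2}\log(2/\epsilon) \rceil$ and list all unbalanced families on at most $5^m$ points.
By Theorem \ref{quant}(\ref{q1}), $W_m$ has no $0$-Ramsey set.
By the proof of Proposition \ref{compact}, there is an $E$ such that no $\mu \in P(G)$ makes $g\mu(E)$ independent of $g \in W_m$.
The family of pictures of $E$ on $W_m$ is then unbalanced, since a constant convex combination of pictures
would yield such a $\mu$.
\end{proof}

\section{Concluding remarks}

The statement one would most like to have is Theorem \ref{main} for all groups, and we have neither proved nor refuted it.
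Theorem \ref{metric} obtains the full range of groups and actions at the cost of a stronger condition on the measure.

\begin{problem}
Suppose that $G$ acts on $X$ and that for each $E \subseteq X$ some $\mu \in P(X)$ gives the same value to all translates of $E$.
Must the action be amenable?
\end{problem}

In a counterexample, any two amenable subgroups of $G$ would have a common invariant measure, by Theorem \ref{main},
and the action could not be free, by Corollary \ref{recover}.
The first case left open is the free group on three generators.

The constant $\frac12$ in Theorem \ref{moore} is another matter.
Moore reduces the error from $\frac12$ to any $\epsilon > 0$ by multiplying measures on the group,
and we have found no substitute for this step in a $G$-set.

\begin{problem}
Is there a non amenable action of a group with two generators in which every finite subset of the group has a
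$\frac12$-Ramsey set?
\end{problem}

\end{document}
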